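\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sh}{\mathbin{\#}}

\begin{document}

\title{A short proof of the Rockland criterion on Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg calculus, Rockland condition, Moyal product, heat equation}
\subjclass[2020]{Primary 58J40; Secondary 35H10, 22E25}

\begin{abstract}
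This note concerns the inversion of principal symbols in the Heisenberg calculus. By a theorem of Ponge, the principal symbol of an operator is invertible exactly when the operator and its transpose satisfy the Rockland condition at each point. We give a short proof, valid for systems of any complex order and for Levi forms of varying rank. First, a symbol is multiplied on the left into the form $1+k$, where $k$ amounts to a pair of Schwartz functions. Second, a pure state shows that $1+k$ is invertible on $L^2$ at a given point. Third, a Neumann series gives a smooth inverse near that point. As an application we invert the principal symbol of the heat operator, with no bracket condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{d+1},H)$ be a Heisenberg manifold, that is, a manifold with a hyperplane bundle $H\subset TM$. In the calculus of Beals-Greiner~\cite{BG} and Taylor~\cite{Ta}, an operator $P\in\Psi^m_H(M,\cE)$ is modelled at $a\in M$ by a convolution operator $P^a$ on a nilpotent group $G_aM$. It has a parametrix when its principal symbol is invertible for the corresponding noncommutative product. The difficulty is to recognize when this happens, since the isomorphism type of $G_aM$ may jump with $a$.

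\subsection{Rockland condition and invertibility}
The criterion is injectivity in all nontrivial irreducible unitary representations, a condition that goes back to Rockland~\cite{Ro} and Helffer-Nourrigat~\cite{HN}. Our purpose is to give a simple proof of the following result, on which the memoir~\cite{Po} is built.

\begin{theorem}[Ponge {\cite[Thm.~1.2.2]{Po}}]\label{thm:main}
For $P\in\Psi_H^m(M,\cE)$, $m\in\C$, these conditions are equivalent:\smallskip

(i) At each point of $M$, both $P$ and $P^t$ satisfy the Rockland condition;\smallskip

(ii) The principal symbol $\sigma_m(P)$ has a two-sided inverse.\smallskip

\noindent If $m=0$, they are also equivalent to:\smallskip

(iii) Every model operator $P^a$, $a\in M$, is invertible on $L^2(G_aM,\cE_a)$.
\end{theorem}

We obtain it from a local, one-sided statement, which also shows that the Rockland condition is open.

\begin{theorem}\label{thm:local}
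Let $P\in\Psi^m_H(M;\cE,\cF)$, $m\in\C$, act between two vector bundles, and let $a\in M$. These conditions are equivalent:\smallskip

(a) $P$ satisfies the Rockland condition at $a$;\smallskip

(b) $\sigma_m(P)$ has a left inverse over some neighborhood of $a$.\smallskip

\noindent If $m=0$, they are also equivalent to:\smallskip

(c) $P^a$ is bounded below on $L^2(G_aM,\cE_a)$.
\end{theorem}

\subsection{Earlier proofs}
For a fixed graded group the criterion is due to Christ-Geller-G{\l}owacki-Polin~\cite{CGGP}. Ponge's proof adapts theirs. In order zero it takes the pointwise $L^2$-invertibility from G{\l}owacki~\cite{Gl1}. It then inverts in Banach algebras of singular kernels, using estimates of Knapp-Stein~\cite{KS} and Christ~\cite{Ch} whose constants have to be followed as the group varies. Other orders are reduced to zero by powers of a sublaplacian; for non-integer orders this takes complex powers and the hypothesis $H+[H,H]=TM$.

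Dave-Haller~\cite{DH} extended the criterion to all filtered manifolds and all complex orders, building on \cite{CGGP} and~\cite{Po}. More recently, Mohsen~\cite{Mo} gave an abstract approach based on $C^*$-algebras of type~I and on a continuous family of order-changing operators. His main theorem yields invertibility in a $C^*$-completion and between Sobolev spaces. These two works cover groups of arbitrary step, to which our argument does not apply.

\subsection{Approach of this note}
We use that $G_aM$ is abelian modulo one central direction. A Taylor expansion in the dual variable $\xi_0$ inverts the symbol up to an error that is flat along $\xi_0=0$. Such an error is just a pair of Schwartz functions, and these multiply by twisted convolution. The Levi form enters that product only through a phase of modulus one, so its rank plays no role.

Consequently, we need no inversion theorem for singular integrals, no reduction of order, and no classification of representations. Apart from the construction of the calculus, the proof uses Borel's lemma and the GNS construction.

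The individual devices have precedents. The description of symbols by Moyal products on the hyperplanes $\xi_0=\pm1$ is classical~\cite{Ta}, and parametrices were built on these lines for fixed groups by Melin~\cite{Me} and Miller~\cite{Mi}. The parametrix in Section~\ref{sec:flat}, and the restriction of an $L^2$-estimate to hyperplanes in Section~\ref{sec:proof}, are close to steps in G{\l}owacki~\cite{Gl2}. Pure states are used to find null vectors in~\cite[Sect.~1]{Mo}. Lemma~\ref{lem:neumann} is an elementary form of the idea of Christ~\cite{Ch} that most factors in a long product can be estimated in operator norm. For a fixed phase, Wiener lemmas for twisted convolution are in \cite{GL} and~\cite{FS}. Freezing an inverse while the phase varies is a device of magnetic perturbation theory (\cite{Ne}, \cite{Co}). Moyal products for a 2-form of variable rank, and inverses for them, also appear in Charles~\cite{Cha}.

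What we add is their combination through the positive left multiple of Proposition~\ref{prop:h}, which treats all orders and both hypotheses (a) and (c) at once.

\subsection{Heat equation}
The heat kernel expansions, complex powers and Weyl laws of~\cite{Po} are derived from the invertibility of the symbol of $P+\partial_t$ in the Volterra calculus of~\cite{BGS}. We do not redo those derivations, but we show that this invertibility follows directly from Theorem~\ref{thm:local}. The following is~\cite[Thm.~1.4.5(2)]{Po} without the bracket condition.

\begin{corollary}\label{cor:heat}
Let $P$ be a differential operator of even Heisenberg order $m>0$ satisfying the Rockland condition at each point. Assume that its principal symbol is positive, i.e., of the form $b^**b$. Then $\sigma_m(P)+i\tau$ is an invertible Volterra-Heisenberg symbol.
\end{corollary}

\subsection{Organization of the note}
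Section~\ref{sec:review} recalls the symbol calculus. In Section~\ref{sec:flat} we reduce the problem to Schwartz functions, and in Section~\ref{sec:neumann} we invert these smoothly in the parameter. The two theorems are proved in Section~\ref{sec:proof} and the corollary in Section~\ref{sec:heat}.

\section{Heisenberg symbols and Rockland condition}\label{sec:review}

In this section we fix notation and state the standard facts that we use. They belong to the construction of the calculus, and none concerns invertibility.

\subsection{Symbols and model operators}
We work over an open set $U\subset M$ on which the vector bundles are trivialized and $TM$ has a frame $X_0,\dots,X_d$ with $X_1,\dots,X_d$ spanning $H$. Define a smooth antisymmetric matrix $B(x)$ by $[X_j,X_k]=B_{jk}X_0 \bmod H$. Then $G_x=G_xM$ is $\R\times\R^d$ with the law
\[
 (y_0,y)(z_0,z)=(y_0+z_0+\tfrac12\,y\cdot B(x)z,\ y+z).
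\]
The dual variables are $(\xi_0,\xi)$, and $\hat f=\int e^{-i(\xi_0y_0+\xi\cdot y)}f$. Functions take values in matrices of the sizes dictated by the formulas, and $u^*$ is the pointwise conjugate transpose.

For $m\in\C$, let $S_m(U)$ be the space of smooth functions on $U\times(\R^{d+1}\setminus0)$ such that
\[
 p(x,\lambda^2\xi_0,\lambda\xi)=\lambda^mp(x,\xi_0,\xi)\qquad\text{for all }\lambda>0.
\]
Let $\cS_0(G_x)$ consist of the Schwartz functions whose Fourier transforms vanish to infinite order at the origin. If $P$ has principal symbol $p\in S_m(U)$, its model operator is $P^xf(g)=\langle\check p(x,g'),f(gg'^{-1})\rangle$. It preserves $\cS_0(G_x)$.

Composition of model operators defines an associative $C^\infty(U)$-bilinear product $*:S_m(U)\times S_{m'}(U)\to S_{m+m'}(U)$; see~\cite[Sects.~12--13]{BG}. The symbols $p^*$ and $p^t=p(x,-\xi_0,-\xi)^t$ correspond to $(P^x)^*$ and $(P^x)^t$. They are the principal symbols of $P^*$ and $P^t$, and both operations reverse products.

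When $m=0$, the operator $P^x$ is bounded on $L^2$~\cite{KS}. This is needed only to give meaning to (iii) and (c), and in the easy implication (b)$\Rightarrow$(c).

\subsection{The Moyal product}
Let $\Omega$ be a real antisymmetric $d\times d$ matrix. For $u,v\in\cS=\cS(\R^d)$ set
\begin{equation}\label{eq:moyal}
 u\sh_\Omega v(\xi)=\iint e^{\frac i2y\cdot\Omega z-i\xi\cdot(y+z)}\,\check u(y)\check v(z)\,dy\,dz .
\end{equation}
As an oscillatory integral, this extends to an associative product on the smooth functions whose derivatives are all $O((1+|\xi|)^\mu)$ for some common $\mu$. The space $\cS$ is an ideal for it, and $\sh_0$ is the pointwise product.

The Fourier transform in $y_0$ turns convolution on $G_x$ into twisted convolution. This gives the usual formulas (\cite{Ta}, \cite[Sects.~12--13]{BG})
\begin{align}
 \widehat{P^xf}(\xi_0,\cdot)&=p(x,\xi_0,\cdot)\sh_{\xi_0B(x)}\hat f(\xi_0,\cdot),\label{eq:slice-f}\\
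 (p*q)(x,\xi_0,\cdot)&=p(x,\xi_0,\cdot)\sh_{\xi_0B(x)}q(x,\xi_0,\cdot).\label{eq:slice-q}
\end{align}
In particular, $*$ commutes with multiplication by $\xi_0$, and it is the pointwise product on $\xi_0=0$. We write $p_\pm(x,\xi)=p(x,\pm1,\xi)$. By homogeneity and continuity these two \emph{slices} determine $p$.

Integrating~\eqref{eq:moyal} in $z$ shows that, for $u\in\cS$, the operator $L_\Omega(u):v\mapsto u\sh_\Omega v$ is
\begin{equation}\label{eq:W}
 L_\Omega(u)=\int\check u(y)W(y)\,dy,\qquad W(y)v(\xi)=e^{-i\xi\cdot y}v(\xi+\tfrac12\Omega y).
\end{equation}
The $W(y)$ are unitary on $L^2(\R^d)$, and $W(y)W(z)=e^{\frac i2y\cdot\Omega z}W(y+z)$. Thus $L_\Omega$ is a $*$-representation of $(\C+\cS,\sh_\Omega)$, and
\begin{equation}\label{eq:L1}
 \|L_\Omega(u)\|\le\|\check u\|_{L^1}\qquad\text{for all $u\in\cS$ and all $\Omega$.}
\end{equation}

\subsection{The Rockland condition}
Let $\pi$ be a nontrivial irreducible unitary representation of $G_a$ on $\cH_\pi$. Put
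\[
 \pi_f=\int_{G_a}f(g)\otimes\pi(g)^{-1}\,dg .
\]
The vectors $\pi_f\eta$, with $f\in\cS_0(G_a,\cE_a)$ and $\eta\in\cH_\pi$, are smooth and span a dense subspace of $\cE_a\otimes\cH_\pi$. On this subspace one sets
\[
 \pi_{P^a}(\pi_f\eta)=\pi_{P^af}\,\eta .
\]
This operator has formal adjoint $\pi_{(P^a)^*}$, and the domain of its closure contains all smooth vectors~\cite{CGGP}. The inverse in $\pi(g)^{-1}$ matches the left-invariance of $P^a$: with it, the closure acts on smooth vectors as $d\pi(P^a)$ when $P$ is a differential operator.

\begin{definition}
$P$ satisfies the Rockland condition at $a$ if, for each such $\pi$, the closure of $\pi_{P^a}$ is injective on smooth vectors.
\end{definition}

For the character $\pi(y_0,y)=e^{i\xi\cdot y}$, $\xi\ne0$, we have $\pi_f=\hat f(0,\xi)$, so $\pi_{P^a}=p(a,0,\xi)$ by~\eqref{eq:slice-f}. Hence the Rockland condition at $a$ implies that
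\begin{equation}\label{eq:char}
 p(a,0,\xi)\ \text{is injective for every }\xi\neq0 .
\end{equation}

\section{Reduction to Schwartz functions}\label{sec:flat}

In this section we show that~\eqref{eq:char} alone disposes of everything that is not of Schwartz class. Write $\cA(U)=C^\infty(U,\cS(\R^d))$.

\begin{definition}
A symbol $r\in S_m(U)$ is flat if it vanishes to infinite order along $\xi_0=0$.
\end{definition}

By Taylor's formula, $r$ is flat if and only if $r\in\xi_0^nS_{m-2n}(U)$ for all $n$. So a product is flat as soon as one of its factors is.

\begin{lemma}\label{lem:flat}
For each $m$, the map $r\mapsto(r_+,r_-)$ is a bijection from the flat symbols of degree $m$ onto $\cA(U)^2$.
\end{lemma}

\begin{proof}
If $r\in\xi_0^nS_{m-2n}(U)$, then all derivatives of $r_\pm$ are $O((1+|\xi|)^{\Re m-2n})$, locally uniformly in $x$. Hence the slices of a flat symbol lie in $\cA(U)$.

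Conversely, given $r_\pm\in\cA(U)$, put $r=|\xi_0|^{m/2}r_\pm(x,|\xi_0|^{-1/2}\xi)$ for $\pm\xi_0>0$. All its derivatives tend to $0$ as $\xi_0\to0$, locally uniformly in $x$ and $\xi\ne0$. So it extends by zero to a flat symbol.
\end{proof}

\begin{proposition}\label{prop:h}
Let $p\in S_m(U)$ satisfy~\eqref{eq:char}. Then, over a neighborhood $V$ of $a$, there are a flat symbol $r\in S_0(V)$ and a symbol $\ell\in S_{-m}(V)$ such that $h=\ell*p$ is equal to $1$ plus a flat symbol and has slices
\begin{equation}\label{eq:h}
 h_\pm=(1-r_\pm)^*\sh(1-r_\pm)+(p_\pm\sh r_\pm)^*\sh(p_\pm\sh r_\pm),
\end{equation}
where $\sh$ stands for $\sh_{\pm B(x)}$.
\end{proposition}

\begin{proof}
By homogeneity and compactness of the sphere, $p^0=p(x,0,\xi)$ is injective for all $\xi\neq0$ and all $x$ in a neighborhood $V$ of $a$. Choose $\chi\in C^\infty_c(\R)$ with $\chi(0)=1$, and define $q_0\in S_{-m}(V)$ by the pointwise formula
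\[
 q_0=\chi(\xi_0/|\xi|^2)\,\big((p^0)^*p^0\big)^{-1}(p^0)^* .
\]
Then $q_0*p=1$ on $\xi_0=0$, so $q_0*p=1-\xi_0e$ with $e\in S_{-2}(V)$. Consequently,
\[
 q_n*p=1-\xi_0^{n+1}e^{*(n+1)},\qquad\text{where } q_n=\sum_{j\le n}\xi_0^j\,e^{*j}*q_0 .
\]

Borel's lemma gives a smooth function on $V\times\R\times\{|\xi|=1\}$, supported in $|\xi_0|\le1$, which for every $n$ agrees with $q_n$ up to order $n$ at $\xi_0=0$. Its homogeneous extension is a symbol $q\in S_{-m}(V)$ with $q-q_n\in\xi_0^{n+1}S_{-m-2n-2}(V)$ for all $n$. Therefore $r=1-q*p$ is flat.

Now observe that both $1-r$ and the flat symbol $p*r$ are left multiples of $p$:
\[
 1-r=q*p,\qquad p*r=(1-p*q)*p .
\]
By Lemma~\ref{lem:flat} there is a flat symbol $b$ of degree $-m$ with slices $(p*r)_\pm^*$. Put
\[
 \ell=(1-r)^**q+b*(1-p*q).
\]
Then $h=\ell*p=(1-r)^**(1-r)+b*(p*r)$. Hence $h-1$ is flat, and~\eqref{eq:slice-q} gives~\eqref{eq:h}.
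\end{proof}

\section{Inversion of Schwartz functions}\label{sec:neumann}

In this section $\Omega(x)$, $x\in U$, is any smooth family of antisymmetric matrices. We multiply elements of $\C+\cA(U)$ by $\sh=\sh_{\Omega(x)}$, and we write $L_x(u)=L_{\Omega(x)}(u(x,\cdot))$. Our goal is the following.

\begin{proposition}\label{prop:inverse}
Let $h\in1+\cA(U)$, and assume that $L_a(h)$ is positive and invertible. Then $h$ has a left inverse in $1+\cA(V)$ for some neighborhood $V$ of $a$.
\end{proposition}

The topology of $\cA(U)$ is defined by the seminorms $\sup_{x\in K}\|Du(x,\cdot)\|_{L^2}$. Here $K\subset U$ is compact and $D$ is a composition of operators $\xi_j$, $\partial_j=\partial_{\xi_j}$ and $\partial_{x_l}$. From \eqref{eq:moyal} and~\eqref{eq:W} we read off the Leibniz rules
\begin{equation}\label{eq:leibniz}
\begin{aligned}
 \partial_j(u\sh v)&=\partial_ju\sh v+u\sh\partial_jv,\\
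 \xi_j(u\sh v)&=u\sh(\xi_jv)-\tfrac i2\textstyle\sum_k\Omega_{jk}\,\partial_ku\sh v,\\
 \partial_{x_l}(u\sh v)&=\partial_{x_l}u\sh v+u\sh\partial_{x_l}v
   -\tfrac i2\textstyle\sum_{j,k}(\partial_{x_l}\Omega_{jk})\,\partial_ju\sh\partial_kv .
\end{aligned}
\end{equation}
They remain true when a constant is added to $u$. Together with~\eqref{eq:L1}, they show that $\sh$ is a continuous product on $\cA(U)$.

\begin{lemma}\label{lem:neumann}
Let $s\in\C+\cA(U)$ and $k\in\cA(U)$. Assume that $\|L_x(s)\|\le\theta$ for all $x\in U$, where $0<\theta<1$. Then $\sum_{n\ge0}s^{\#n}\sh k$ converges in $\cA(U)$. The same holds when $U$ is a single point, in which case $\cA(U)=\cS$.
\end{lemma}

\begin{proof}
Apply one of the operators $\xi_j$, $\partial_j$, $\partial_{x_l}$ to a product of $n+1$ factors. By~\eqref{eq:leibniz} the result is a sum of $O((n+1)^2)$ products of the same length, in each of which at most two factors have changed. Only the last factor is ever multiplied by $\xi_j$.

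So if $D$ is a composition of $\nu$ such operators, then $D(s^{\#n}\sh k)$ is a sum of $O((n+1)^{2\nu})$ terms
\[
 c(x)\;s_1\sh\cdots\sh s_n\sh D'k .
\]
In each term, at least $n-2\nu$ of the $s_i$ are equal to $s$, and the others are derivatives of $s$ of order between $1$ and $\nu$. The coefficients $c$ and the operators $D'$ range over finite sets independent of $n$.

Estimate $D'k$ in $L^2$, each factor $s$ by $\theta$, and each differentiated factor by~\eqref{eq:L1}. We get
\[
 \sup_{x\in K}\|D(s^{\#n}\sh k)\|_{L^2}\le C_{K,D}\,(n+1)^{2\nu}\theta^{\,n-2\nu},
\]
which is summable in $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
First, we work at the point $a$. Write $h(a,\cdot)=1+k$, and set $s=1-c(1+k)$ with $c=\|L_a(h)\|^{-1}$. Then $\|L_a(s)\|<1$, so Lemma~\ref{lem:neumann} defines
\[
 g=1-c\sum_{n\ge0}s^{\#n}\sh k\ \in\ 1+\cS .
\]
Since $s$ commutes with $k$ and $c(1+k)=1-s$, telescoping gives $g\sh_{\Omega(a)}(1+k)=1$.

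Next, regard $g$ as an element of $1+\cA(U)$ independent of $x$. Then $e=1-g\sh h$ lies in $\cA(U)$ and vanishes at $x=a$. By~\eqref{eq:L1}, we have $\|L_x(e)\|\le\frac12$ for all $x$ in a neighborhood $V$ of $a$. A second use of Lemma~\ref{lem:neumann} shows that
\[
 \Big(1+\sum_{n\ge0}e^{\#n}\sh e\Big)\sh g
\]
lies in $1+\cA(V)$. It is a left inverse of $h$.
\end{proof}

\begin{remark}
It is essential to compare symbols here, because $L_\Omega(u)$ is not norm continuous in $\Omega$. Indeed, conjugation by $e^{i\xi\cdot z}$ fixes $L_0(u)$ and translates $u$ by $\frac12\Omega z$ in $L_\Omega(u)$. Letting $\Omega z\to\infty$ gives $\|L_\Omega(u)-L_0(u)\|\ge\sup|u|$ for every $\Omega\ne0$.
\end{remark}

\section{Rockland condition and invertibility}\label{sec:proof}

In this section we prove the two theorems. Let $p=\sigma_m(P)$, and let $N$ be the rank of $\cE$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
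Whenever~\eqref{eq:char} holds, let $r$, $\ell$ and $h$ be given by Proposition~\ref{prop:h}. By~\eqref{eq:h}, the two operators
\[
 T_\pm=L_{\pm B(a)}\big(h_\pm(a,\cdot)\big)
\]
are nonnegative on $L^2(\R^d,\C^N)$.

\emph{If they are invertible, then (b) holds.} Indeed, Proposition~\ref{prop:inverse} with $\Omega=\pm B$ then gives left inverses $g_\pm\in1+\cA(V)$ of $h_\pm$, after shrinking $V$. By Lemma~\ref{lem:flat} these are the slices of a symbol $g\in S_0(V)$. The slices of $g*h$ are equal to $1$, so $(g*\ell)*p=1$.

Thus, to deduce (b) from (a) or from (c), we need only check~\eqref{eq:char} and the invertibility of $T_\pm$. In doing so we fix $x=a$ and a sign $\epsilon=\pm1$, and we abbreviate $L_{\epsilon B(a)}$ and $\sh_{\epsilon B(a)}$ to $L$ and $\sh$. Note that every $u\in\cS$ is equal to $\hat f(\epsilon,\cdot)$ for some $f\in\cS_0(G_a)$: take $\hat f=\chi(\xi_0)u(\xi)$ with $\chi\in C_c^\infty(\R\setminus0)$ and $\chi(\epsilon)=1$.

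\medskip
\noindent\emph{(a)$\Rightarrow$(b).}
We saw that (a) implies~\eqref{eq:char}. Suppose that $T_\epsilon$ is not invertible.

The formula $\lambda(y_0,y)=e^{i\epsilon y_0}W(-y)$, with $W$ as in~\eqref{eq:W}, defines a unitary representation of $G_a$ such that $\lambda_f=L(\hat f(\epsilon,\cdot))$. Hence $A=\lambda(C^*(G_a))$ is the norm closure of the operators $L(u)$ with $u\in\cS$ scalar.

The selfadjoint element $K=T_\epsilon-1$ of $M_N(A)$ has $-1$ in its spectrum. Evaluation at $-1$ is a character of $C^*(K)$, and it extends to a pure state $\phi$ of $M_N(A)$~\cite[2.10.1]{Di}. The GNS representation of $\phi$ is irreducible, so it is obtained by applying entrywise an irreducible representation $\rho$ of $A$. Its cyclic unit vector $w$ satisfies
\[
 \|w+\rho(K)w\|^2=1+2\phi(K)+\phi(K^2)=0 .
\]
Write $\rho(u)$ for $\rho(L(u))$. By~\eqref{eq:h},
\[
 0=\langle w+\rho(K)w,w\rangle=\|w-\rho(r_\epsilon)w\|^2+\|\rho(p_\epsilon\sh r_\epsilon)w\|^2 .
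\]

Now $\rho\circ\lambda$ is an irreducible representation of $C^*(G_a)$. So there is an irreducible unitary representation $\pi$ of $G_a$ with $\pi_f=\rho(\hat f(\epsilon,\cdot))$ for all Schwartz functions $f$~\cite[13.9.3]{Di}. Choose a matrix-valued $f\in\cS_0(G_a)$ with $\hat f(\epsilon,\cdot)=r_\epsilon$. Then
\[
 w=\rho(r_\epsilon)w=\pi_fw .
\]
This shows that $\pi$ is nontrivial, since the trivial representation annihilates $\cS_0(G_a)$. Read column by column, it also shows that $w$ is a smooth vector in the domain of $\pi_{P^a}$. By~\eqref{eq:slice-f},
\[
 \pi_{P^a}w=\pi_{P^af}\,w=\rho(p_\epsilon\sh r_\epsilon)w=0 .
\]
This contradicts (a).

\medskip
\noindent\emph{(c)$\Rightarrow$(b).}
Assume that $\|P^af\|\ge c\|f\|$ for all $f\in\cS_0(G_a,\C^N)$, where $0<c\le1$. Replace $\hat f$ by $\chi(\xi_0)\hat f$ with $\chi\in C_c^\infty(\R)$. Plancherel's formula and~\eqref{eq:slice-f} give
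\[
 \int|\chi(\xi_0)|^2\Big(\|\widehat{P^af}(\xi_0,\cdot)\|^2-c^2\|\hat f(\xi_0,\cdot)\|^2\Big)\,d\xi_0\ge0 .
\]
The expression in parentheses is continuous in $\xi_0$, because $f$ and $P^af$ are Schwartz functions. As $\chi$ is arbitrary, it is nonnegative for every $\xi_0$.

At $\xi_0=0$ we get $\|p(a,0,\cdot)v\|\ge c\|v\|$ for all $v\in C_c^\infty(\R^d\setminus0)$, which implies~\eqref{eq:char}. At $\xi_0=\epsilon$ we get $\|p_\epsilon\sh v\|\ge c\|v\|$ for all $v\in\cS$. Applying this to $r_\epsilon\sh v$ in~\eqref{eq:h} yields
\[
 \langle T_\epsilon v,v\rangle\ge\|v-r_\epsilon\sh v\|^2+c^2\|r_\epsilon\sh v\|^2\ge\tfrac12c^2\|v\|^2 .
\]
So $T_\epsilon$ is invertible.

\medskip
\noindent\emph{(b)$\Rightarrow$(a) and (c).}
Let $Q^a$ be the model operator at $a$ of a left inverse of $p$, so that $Q^aP^a=1$. If $m=0$, then $Q^a$ is bounded on $L^2$, which gives (c).

For any $m$, let $w$ be a null vector of the closure of $\pi_{P^a}$. Then $w$ is orthogonal to the range of $\pi_{(P^a)^*}$. This range contains every vector $\pi_f\eta$ with $f\in\cS_0(G_a,\cE_a)$, because $f=(P^a)^*(Q^a)^*f$. These vectors span a dense subspace, so $w=0$.
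\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The product $*$ is $C^\infty(M)$-bilinear, so local left inverses can be patched by a partition of unity. Hence $p$ has a global left inverse if and only if $P$ satisfies (a) at each point. Since transposition reverses products, $p$ has a right inverse if and only if $P^t$ satisfies (a) at each point. A left inverse and a right inverse must agree, so (i) and (ii) are equivalent.

Finally, a bounded operator on $L^2$ is invertible if and only if it and its transpose are bounded below. So for $m=0$ the equivalence of (a) and (c) gives that of (i) and (iii).
\end{proof}

The same proof shows that $P^t$ may be replaced by $P^*$ in (i).

\section{Rockland condition and the heat equation}\label{sec:heat}

In this section we prove Corollary~\ref{cor:heat} by Agmon's device of adding a variable~\cite{Ag}. Write $\zeta=(\xi_0,\xi)$. Recall from~\cite{BGS} that a Volterra-Heisenberg symbol of degree $-m$ is a function $q(x,\zeta,\tau)$, smooth for real $(\zeta,\tau)\ne0$, with these two properties:\smallskip

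(1) $q(x,\lambda^2\xi_0,\lambda\xi,\lambda^m\tau)=\lambda^{-m}q(x,\xi_0,\xi,\tau)$ for all real $\lambda\ne0$;\smallskip

(2) $q$ and its $x$-derivatives extend continuously to $\{\Im\tau\le0,\ (\zeta,\tau)\neq0\}$, and on $\Im\tau<0$ the extension is smooth and is holomorphic in $\tau$.\smallskip

\noindent Such symbols are multiplied by~\eqref{eq:slice-q}, with $\tau$ as a parameter.

\begin{proof}[Proof of Corollary~\ref{cor:heat}]
Give $M\times(-2,2)$ the hyperplane bundle $H\oplus\R\partial_\omega$, where $\omega$ is the new coordinate. Its tangent groups are $G_x\times\R$. The new covariable $\sigma$ has weight one and is a parameter in the product. The operator $P+e^{i\omega}(-i\partial_\omega)^m$ has principal symbol
\[
 \tilde p=p+z,\qquad z=e^{i\omega}\sigma^m .
\]

An irreducible unitary representation of $G_x\times\R$ is a pair $(\pi,\sigma)$, and $\tilde p$ acts in it by $d\pi(P^x)+z$. Since $p=b^**b$, we have $d\pi(P^x)\ge0$ on smooth vectors. If $\sigma\ne0$, then $z\notin(-\infty,0]$, so $d\pi(P^x)+z$ is injective. If $\sigma=0$ and $\pi$ is nontrivial, it is injective by hypothesis. The same holds for $\tilde p^*=p+\bar z$. Hence $\tilde p$ has a two-sided inverse $\tilde q(x,\omega,\zeta,\sigma)$.

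Differentiating $\tilde q*\tilde p=1$ gives, for every $n\ge1$,
\begin{equation}\label{eq:resolvent}
 \partial_\omega\tilde q^{*n}=-n(\partial_\omega z)\,\tilde q^{*(n+1)},\qquad
 \partial_\sigma\tilde q^{*n}=-n(\partial_\sigma z)\,\tilde q^{*(n+1)} .
\end{equation}
The first identity shows that $\tilde q^{*n}$ does not depend on $\omega$ when $\sigma=0$. So, taking $\sigma\ge0$ and $|\omega|\le\frac\pi2$, we may define
\[
 Q_n(x,\zeta,z)=\tilde q^{*n}(x,\omega,\zeta,\sigma)\qquad\text{for }\Re z\ge0,\ (\zeta,z)\ne0 .
\]
These functions are continuous together with all their $(x,\zeta)$-derivatives, and they are smooth for $z\ne0$.

There, \eqref{eq:resolvent} says that $\partial_{\bar z}Q_n=0$ and $\partial_zQ_n=-nQ_{n+1}$. Thus $Q_1$ is holomorphic in $z$ for $\Re z>0$, and all its derivatives extend continuously to $z=0$, $\zeta\ne0$. It follows that $q=Q_1(x,\zeta,i\tau)$ is smooth for real $(\zeta,\tau)\neq0$, satisfies (2), and inverts $p+i\tau$.

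Property (1) for $\lambda>0$ is inherited from $\tilde q$. For $\lambda=-1$, note that $\xi\mapsto-\xi$ preserves the product. It also preserves the polynomial $\tilde p$, because $m$ is even, and so it preserves $\tilde q$.
\end{proof}

\end{document}
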